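\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\qg}{\mathfrak{q}}
\nc{\lgo}{\mathfrak{l}} \nc{\sog}{\mathfrak{so}} \nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}}
\nc{\eg}{\mathfrak{e}} \nc{\fg}{\mathfrak{f}}
\nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}} \nc{\Sp}{\mathrm{Sp}} \nc{\Spin}{\mathrm{Spin}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}} \nc{\ZZ}{\mathbb{Z}}
\nc{\FF}{\mathbb{F}} \nc{\EE}{\mathbb{E}}
\nc{\aca}{\mathcal{A}} \nc{\fca}{\mathcal{F}} \nc{\rca}{\mathcal{R}} \nc{\cca}{\mathcal{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
\nc{\sym}{\operatorname{sym}} \nc{\Hom}{\operatorname{Hom}} \nc{\Rea}{\operatorname{Re}}
\nc{\Ima}{\operatorname{Im}} \nc{\cas}{\mathrm{C}} \nc{\lic}{\mathrm{L}}
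\nc{\gB}{g_{\mathrm B}} \nc{\Sc}{\widetilde{\operatorname{Sc}}} \nc{\md}{\mathrm{mid}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The stability of normal homogeneous Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Lauret and J.~Lauret determined, up to a few cases, the stability under invariant variations of the standard Einstein metrics classified by Wang and Ziller. We determine the stability under arbitrary variations of every non-symmetric, compact, simply connected normal homogeneous Einstein manifold, and decide which ones are local maxima of the total scalar curvature among metrics of constant scalar curvature and fixed volume. Infinitely many of them are stable.
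\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A bi-invariant metric on a compact Lie group $G$ induces a Riemannian metric on each homogeneous space $M=G/K$. Such metrics are called \emph{normal}, and the one induced by the Killing form is the \emph{standard} metric $\gB$. The non-symmetric normal Einstein manifolds fall into three groups:
\begin{enumerate}[{\small $\bullet$}]
\item $G$ simple and $G/K$ isotropy irreducible: $10$ infinite families and $33$ isolated spaces, two of the latter being round spheres (see \cite{Wlf} or \cite[7.106, 7.107]{Bss});
\item $G$ simple and $G/K$ not isotropy irreducible: the list of Wang and Ziller \cite{WZ}, reproduced in \cite[Tables 1--4]{LL};
\item $G$ not simple, where no classification is available (see \cite{GL}).
\end{enumerate}

An Einstein metric $g$, say $\operatorname{Rc}(g)=\rho g$, is a critical point of the total scalar curvature $\Sc$ on the space $\cca_1$ of metrics with constant scalar curvature and the volume of $g$. Modulo diffeomorphisms, the Hessian is $\frac12(2\rho-\Delta_L)$ acting on traceless divergence-free symmetric $2$-tensors (TT-tensors), where $\Delta_L$ is the Lichnerowicz Laplacian \cite[Chapter 4]{Bss}. Let $\lambda_L$ be the least eigenvalue of $\Delta_L$ on TT-tensors.

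\begin{definition}
The metric $g$ is \emph{stable}, \emph{neutrally stable} or \emph{unstable} if $\lambda_L>2\rho$, $\lambda_L=2\rho$ or $\lambda_L<2\rho$, respectively. The prefix ``$G$-'' indicates that only $G$-invariant TT-tensors are considered.
\end{definition}

Stable metrics are local maxima of $\Sc|_{\cca_1}$ and unstable ones are not. The stability types of compact symmetric spaces are known \cite{K1,SW,S1}.

The main theorem of E.~Lauret and J.~Lauret \cite[Theorem 1.3]{LL} gives the $G$-stability type of the Wang--Ziller spaces. It leaves out the family $\SO(4n^2)/\Sp(n)\Sp(n)$, and for $E_6/\SO(3)^3$ and $E_8/\SO(9)$ it only excludes $G$-instability. Concerning arbitrary variations, $E_7/\SO(8)$ is stable \cite{SSW} and the Berger space $\Sp(2)/\SU(2)$ is unstable \cite{SWW}. The strongest result we know of is due to Schwahn \cite{S2}, who proved by computer that $112$ spaces are stable (we follow the count in \cite{LT}). His algorithm treats one space at a time, so each of the ten isotropy irreducible families, three of the Wang--Ziller families and more than a dozen isolated spaces remained undecided. For non-simple $G$, Guti\'errez and J.~Lauret \cite{GL} proved $G$-instability for most of the known standard examples.

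Our main result settles all cases.

\begin{theorem}\label{main}
Let $M=G/K$ be simply connected, with $G$ compact, connected and acting almost effectively. Let $g$ be a normal Einstein metric such that $(M,g)$ is not isometric to a symmetric space.
\begin{enumerate}[{\rm (i)}]
\item If $G$ is not simple, then $g$ is $G$-unstable, hence unstable.
\item If $G$ is simple and $G/K$ is not isotropy irreducible, then the stability type of $g$ equals its $G$-stability type. It is
\begin{enumerate}[$\circ$]
\item neutrally stable on $\SO(2n)/T^n$, $n\ge4$, and on $E_6/\SU(2)\SO(6)$;
\item stable on $\SO(n^2)/\SO(n)\SO(n)$, $n\ge3$, on $\SO(4n^2)/\Sp(n)\Sp(n)$, $n\ge2$, and on the $16$ spaces with exceptional $G$ other than $E_6/\SU(2)\SO(6)$, $F_4/\Spin(8)$, $E_6/\Spin(8)T^2$ and $E_7/\Spin(8)\SU(2)^3$;
\item unstable otherwise.
\end{enumerate}
\item If $G$ is simple and $G/K$ is isotropy irreducible, then $g$ is
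\begin{enumerate}[$\circ$]
\item unstable on $\Sp(2)/\SU(2)$, $\Sp(7)/\Sp(3)$ and $\Sp(n)/\Sp(1)\SO(n)$, $3\le n\le9$;
\item neutrally stable on $\Sp(10)/\SU(6)$, with nullity $189$;
\item stable otherwise.
\end{enumerate}
\end{enumerate}
In all cases, $g$ is a local maximum of $\Sc|_{\cca_1}$ if and only if it is stable.
\end{theorem}

For simple $G$, the proof starts from the following estimate. Here $\lambda_U$ is the Casimir eigenvalue of a $G$-module $U$ and $\lambda_1$ is the first positive eigenvalue of the Laplacian on functions.

\begin{theorem}\label{sc-intro}
\textup{(See Theorem \ref{crit}).} Assume that $G$ is simple and $\gB$ is Einstein. On any irreducible $G$-module $U$ of symmetric $2$-tensors, $\Delta_L\ge\frac12\lambda_U$. If $U$ is not equivalent to a submodule of $\sym(\ggo)$, then also $\Delta_L\ge\frac12(\lambda_U+\lambda_1+1)-2\rho$.
\end{theorem}

This comes from rearranging Schwahn's formula for $\Delta_L$. The idea of viewing $\sym(\pg)$ inside $\sym(\ggo)$ is taken from \cite{LL,SSW,S2}. The modules contained in $\sym(\ggo)$ are more delicate, and we control them by a Poincar\'e-type inequality (Lemma \ref{poincare}). They carry the Killing tensors responsible for the exceptions in (iii). Killing tensors were used as destabilizing directions in \cite{SWW}.

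All the stable spaces in Theorem \ref{main} satisfy $\lambda_1>2\rho$ by E.~Lauret and Tolcachier \cite{LT}. Together with stability, this implies dynamical stability by Kr\"oncke \cite{Kr} (see also \cite[Section 2]{SS}).

\begin{corollary}
There are infinitely many non-symmetric, compact, simply connected Einstein manifolds of positive scalar curvature which are stable, and dynamically stable under the Ricci flow.
\end{corollary}

Part (i) of Theorem \ref{main} is proved in \S\ref{nonsimple}, without any classification. The criteria are obtained in \S\ref{criteria} and applied in \S\ref{simple}. The cases they miss are treated in \S\ref{tensor}--\S\ref{sp}, where the proof is concluded. No computer is needed. Casimir eigenvalues and branching rules of small modules are taken from \cite{MP}.

\section{Preliminaries}\label{preli}

Let $(G/K,g)$ be as in Theorem \ref{main}, so $K$ is connected and $\rho>0$. Let $\ggo=\kg\oplus\pg$ be the orthogonal decomposition for the bi-invariant inner product, with projections $\Pi$ and $P$ and orthonormal bases $\{Z_l\}$ and $\{X_i\}$. For $X\in\pg$ we write
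$$
\ad X=\begin{bmatrix}0&a(X)\\-a(X)^t&\aca_X\end{bmatrix},\qquad a_i:=a(X_i),\quad\aca_i:=\aca_{X_i}.
$$
Let $\cas_K=-\sum Z_l^2$, acting on any $K$-module, and let $\cas_\ggo$ be the Casimir operator of the adjoint representation of $\ggo$. Then (see \cite[Chapter 1]{WZ}, \cite[Lemma 3.1]{LL})
\begin{equation}\label{basic}
\begin{aligned}
\textstyle\sum a_i^ta_i&=\cas_K|_\pg,&\qquad\textstyle\sum a_ia_i^t&=\Pi\cas_\ggo\Pi-\cas_K|_\kg,\\
-\textstyle\sum\aca_i^2&=P\cas_\ggo P-2\cas_K|_\pg,& 4\rho I_\pg&=P\cas_\ggo P+2\cas_K|_\pg.
\end{aligned}
\end{equation}
Operators carry the inner product $\tr AB^t$, and $G$ acts on $\sym(\ggo)\supset\sym(\pg)$ by $x\cdot A=\Ad(x)A\Ad(x)^{-1}$. We set
$$
\lic H:=-\tfrac12\textstyle\sum[\aca_i,[\aca_i,H]],\qquad H\in\sym(\pg).
$$

A symmetric $2$-tensor on $M$ is a map $h:G\to\sym(\pg)$ with $h(xk)=k^{-1}\cdot h(x)$. We write $Xh$ for its left-invariant derivatives, so $\nabla_Xh=Xh+\frac12[\aca_X,h]$. Integrals are taken with total mass one. The curvature term of $\Delta_L$ is $\cas_K+\frac12\lic$ by \cite{SSW}, which gives \cite[Lemma 3.1]{S2}
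\begin{equation}\label{LL1}
\la\Delta_Lh,h\ra=\sum\|X_ih\|^2+\sum\la X_ih,[\aca_i,h]\ra+\la(\cas_K+\lic)h,h\ra.
\end{equation}
The $G$-invariant tensors are the constants $H\in\sym(\pg)^K$. They are divergence-free, and $\Delta_L=\lic$ on them \cite[Section 5]{L}. For TT-tensors we also have the Weitzenb\"ock formula (see \cite[Section 2]{SS})
\begin{equation}\label{LL2}
\la\Delta_Lh,h\ra=\la(2\cas_K+\lic)h,h\ra+\tfrac13\|\mathfrak S\nabla h\|^2,
\end{equation}
where $\mathfrak S$ is the cyclic sum.

Each $A\in\sym(\ggo)$ defines a tensor $h_A(x):=P(x^{-1}\cdot A)P$. It is a combination of squares of Killing fields, so $\mathfrak S\nabla h_A=0$. We write
$$
A=\begin{bmatrix}A_\kg&B\\B^t&H\end{bmatrix},\qquad B_l:=B^tZ_l,\qquad E_X:=a(X)^tB+B^ta(X).
$$
Block multiplication and $a(X)^tZ=[Z,X]$ give
\begin{gather}
P[\ad X,A]P=[\aca_X,H]-E_X,\label{E1}\\
\sum|E_{X_i}|^2=2\sum|a_i^tB|^2+2\sum_{l,m}\la[Z_l,B_m],[Z_m,B_l]\ra.\label{E2}
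\end{gather}

\section{Normal Einstein metrics with $G$ non-simple}\label{nonsimple}

A Riemannian product carries a nonzero parallel traceless $G$-invariant tensor, and so it is $G$-unstable. Part (i) of Theorem \ref{main} therefore follows from the next result.

\begin{theorem}
Suppose that $\ggo$ is not simple and that $(M,g)$ is de Rham irreducible and not symmetric. Then $\ggo$ is a sum of $t\ge2$ simple ideals, and $\Delta_L<2\rho$ on a space of $G$-invariant TT-tensors of dimension $t-1$.
\end{theorem}

\begin{proof}
Let $\ggo_1,\dots,\ggo_t$ be the simple ideals, with projections $\pi_i$, and let $\cas_\ggo=b_i$ on $\ggo_i$. By \eqref{basic}, $\cas_K=\gamma_i:=2\rho-b_i/2$ on $\qg_i:=\pg\cap\ggo_i$, the orthogonal complement of $\pi_i\kg$ in $\ggo_i$. If $\qg_i\ne0$, then $\gamma_i>0$. Otherwise $\pi_i\kg$ would be a proper ideal of $\ggo_i$, hence zero, and $M$ would split.

It follows that $\cas_\ggo<4\rho$ on the centralizer $\ggo^K$. Since $\la\cas_\ggo X,X\ra=4\rho|X|^2$ on $\pg^K$, we get $\pg^K=0$. Thus $\ggo^K$ is the center of $\kg$ and, by almost effectiveness, $\ggo$ is semisimple. As $\ggo^K=\bigoplus\ggo_i^K$, there is an orthogonal decomposition $\kg=\bigoplus\kg_l$ in which each ideal $\kg_l$ is either simple or a line in some $\ggo_i$.

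On $\kg_l$ we write $\cas_K=c_l$ and $|\pi_iZ|^2=p_{il}|Z|^2$. Put $k_l=\dim\kg_l$ and $I_l=\{i:p_{il}>0\}$. For $i\in I_l$, the Casimir operator of $\kg_l$ has trace $k_lb_ip_{il}$ on $\ggo_i$, and so trace $k_l(b_ip_{il}-c_l)$ on $\qg_i$. Hence there are numbers $n_{il}\ge0$, taken to be zero if $\qg_i=0$, such that
\begin{equation}\label{nil}
b_ip_{il}-c_l=n_{il}\gamma_i,\qquad\dim\qg_i=\textstyle\sum_{l:\,i\in I_l}k_ln_{il}.
\end{equation}
We have $\bigoplus_i\pi_i\kg_l\simeq\kg_l\otimes\RR^{I_l}$, and this meets $\pg$ in $\kg_l\otimes v^\perp$, where $v=(\sqrt{p_{il}})_i$. By the Einstein condition in \eqref{basic}, the form $\sum(c_l-\gamma_i)y_i^2$ vanishes on $v^\perp$. Therefore
\begin{equation}\label{edge}
(c_l-\gamma_i)/p_{il}+(c_l-\gamma_j)/p_{jl}=0,\qquad i\ne j\in I_l.
\end{equation}

For $y\in\RR^t$, take $A=\sum y_i\pi_i$. Then $H=PAP$ is $K$-invariant, $[\aca_X,H]=E_X$ by \eqref{E1}, and $[Z,B^tZ']=B^t[Z,Z']$ for $Z,Z'\in\kg$. Let $\EE_l$ denote the mean with weights $p_{il}$. On $\kg_l$ we have $BB^t=\EE_l(y^2)-\EE_l(y)^2$. From \eqref{basic}, \eqref{E2} and \eqref{nil} we obtain $2\rho|H|^2-\la\lic H,H\ra=\sum k_l\Phi_l$, where
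$$
\Phi_l=2\rho\Big(\sum_{i\in I_l}(n_{il}+1-2p_{il})y_i^2+\EE_l(y)^2\Big)-\big(\EE_l(b)-2c_l\big)\big(\EE_l(y^2)-\EE_l(y)^2\big).
$$
If $|I_l|=1$, then $\Phi_l=2\rho\,n_{il}y_i^2\ge0$. By irreducibility, every $i$ lies in some $I_l$ with $|I_l|\ge2$. We show that such a $\Phi_l$ is positive definite on $\RR^{I_l}$. The theorem then follows by restricting to the hyperplane $\tr H=0$.

If $|I_l|\ge3$, then \eqref{edge} forces $\gamma_i=c_l$ and $b_i=b:=4\rho-2c_l$ on $I_l$. By \eqref{nil}, $n_{il}+1=bp_{il}/c_l$, and summing over $i$ gives $b\ge3c_l$. Thus $\Phi_l\ge(b-2c_l)(2\rho/c_l-1)\EE_l(y^2)$, which is positive definite.

If $I_l=\{1,2\}$, we scale so that $2\rho=1$ and write $p=p_{1l}$, $q=p_{2l}$, $n_i=n_{il}$ and $\delta=1-\gamma_1-\gamma_2$. Then $c_l=q\gamma_1+p\gamma_2$ by \eqref{edge}, so
$$
\Phi_l=n_1y_1^2+n_2y_2^2+(qy_1+py_2)^2-2\delta pq(y_1-y_2)^2.
$$
Moreover, \eqref{nil} reads $(n_1+1)\gamma_1=p(1+\delta)$ and $(n_2+1)\gamma_2=q(1+\delta)$, which determines $\delta$. Clearly $\Phi_l>0$ if $y_1=y_2\neq0$. The minimum of $\Phi_l$ on $y_1-y_2=1$ is
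$$
\frac{n_1n_2+p^2n_1+q^2n_2}{n_1+n_2+1}-2pq\,\frac{n_1n_2+pn_1+qn_2}{n_1n_2+(1+q)n_1+(1+p)n_2+2}.
$$
Over the common denominator, the numerator is $p^3n_1(n_1+2)+q^3n_2(n_2+2)$ plus $n_1n_2$ times
$$
n_1n_2+(1+q+p^2-2pq)n_1+(1+p+q^2-2pq)n_2+2+p^2+p^3+q^2+q^3-4pq.
$$
It is positive unless $n_1=n_2=0$. In that case $\pi_i\kg_l$ commutes with $\qg_i$, so it is an ideal and equals $\ggo_i$ for $i=1,2$. By irreducibility $M$ would then be a group with a bi-invariant metric, which is symmetric.
\end{proof}

\section{Stability criteria for standard Einstein metrics}\label{criteria}

From now on $G$ is simple and simply connected and $g=\gB$. Thus $\cas_\ggo=I$ and
$$
\cas_K|_\pg=c:=2\rho-\tfrac12,\qquad-\textstyle\sum\aca_i^2=1-2c>0.
$$
We put $\kappa:=\dim\kg/\dim\ggo$ and study the quadratic form
$$
\fca(h):=2\la(\Delta_L-2\rho)h,h\ra .
$$

The traceless part $\sym_0(\ggo)$ is a sum of inequivalent irreducible modules $W$, $W^{\md}$ and $W^{\max}$. The eigenvalues of its Casimir operator $\cas_\tau$ are given in Table \ref{cas}. For $\sog(8)$, the module $W^{\md}$ splits into the two images of $W$ under triality.

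\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
&\sog(N)&\sug(N)&\spg(N)&\ggo_2&\fg_4&\eg_6&\eg_7&\eg_8\\\hline\hline
\lambda_\tau&\frac N{N-2}&1&\frac N{N+1}&\frac76&\frac{13}9&\frac32&\frac{14}9&\frac85\\\hline
\lambda_\tau^{\md}&\frac{2(N-4)}{N-2}&\frac{2(N-1)}N&\frac{2N+1}{N+1}&-&-&-&-&-\\\hline
\lambda_\tau^{\max}&\frac{2(N-1)}{N-2}&\frac{2(N+1)}N&\frac{2N+4}{N+1}&\frac52&\frac{20}9&\frac{13}6&\frac{19}9&\frac{31}{15}\\\hline\hline
\end{array}
$$
\caption{See \cite[Table 5]{LL}. In the exceptional cases $\dim W=27$, $324$, $650$, $1539$, $3875$, and $\dim W^{\max}>\dim W$.}\label{cas}
\end{table}

It follows from \eqref{basic} (cf.\ \cite[Lemma 4.1]{LL}) that
\begin{equation}\label{Ctau}
\begin{gathered}
\la\cas_\tau H,H\ra=\la(\cas_K+2\lic+2c)H,H\ra\quad\text{for }H\in\sym(\pg),\\
\cas_\tau\Pi=2(I-\cas_K)\Pi-2cP.
\end{gathered}
\end{equation}
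Hence $\Pi_0:=\Pi-\kappa I$ satisfies $|\Pi_0|^2=\kappa\dim\pg$ and $\la\cas_\tau\Pi_0,\Pi_0\ra=2c\dim\pg$. In particular,
\begin{equation}\label{top}
2c\le\kappa\lambda_\tau^{\max},\qquad\text{with equality if and only if }\Pi_0\in W^{\max}.
\end{equation}
In the equality case, $\cas_K$ acts on $\kg$ as the scalar $c_\kg:=1+c-\frac12\lambda_\tau^{\max}$.

Let $U$ be a real irreducible $G$-module. We call $U$ \emph{spherical} if $U^K\ne0$, so $\lambda_1$ is the least $\lambda_U$ over nontrivial spherical $U$. Let $w_U$ be the least eigenvalue of $\cas_K$ on $U$. A tensor has \emph{type} $U$ if $h(x)=\varphi(x^{-1}v)$ for some $v\in U$ and $\varphi\in\Hom_K(U,\sym(\pg))$. We say that $U$ \emph{occurs} if a nonzero $\varphi$ exists; in that case the central elements of $G$ lying in $K$ act trivially on $U$. Since $\Delta_L$ commutes with $G$, it is enough to study $\fca$ on the TT-tensors of each type.

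For $h$ of type $U$ we have $\sum\|X_ih\|^2=\la(\lambda_U-\cas_K)h,h\ra$. So \eqref{LL1} and \eqref{LL2} become
\begin{align}
\fca(h)&=\la(2\lambda_U+2\lic-1-2c)h,h\ra+2\textstyle\sum\la X_ih,[\aca_i,h]\ra,\label{F1}\\
\fca(h)&=\la\rca h,h\ra+\tfrac23\|\mathfrak S\nabla h\|^2,\qquad\rca:=4\cas_K+2\lic-1-2c,\label{F2}
\end{align}
the latter for TT-tensors. By Schur orthogonality, the last sum in \eqref{F1} is zero if $\varphi$ is supported on a $K$-submodule $U_1$ with $\pg\cdot U_1\perp U_1$.

We associate with $h$ the function and the mean
$$
\hat h:M\to\sym(\ggo),\quad\hat h(xK):=x\cdot h(x),\qquad\qquad\bar h:=\int_M\hat h.
$$
Likewise, $\hat\Pi(xK):=x\cdot\Pi$ and $\hat P:=I-\hat\Pi$. The map $h\mapsto\bar h$ is $G$-equivariant. Hence $\bar h\in U$ if $U\subset\sym(\ggo)$, and $\bar h=0$ if $U$ is not equivalent to such a submodule.

\begin{lemma}
If $h$ has type $U$, then
\begin{equation}\label{F3}
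\begin{aligned}
\fca(h)&=\la(\lambda_U+\cas_K-1-2c)h,h\ra+\textstyle\sum\|X_ih+[\aca_i,h]\|^2\\
&=\la(\lambda_U+\cas_K-1-4c)h,h\ra+\|d\hat h\|^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first line is \eqref{F1} with the square completed. Next, $X_i\hat h=x\cdot(X_ih+[\ad X_i,h])$, and the off-diagonal blocks contribute $2\sum\|a_ih\|^2=2c\|h\|^2$.
\end{proof}

To bound $\|d\hat h\|$ when $\bar h\neq0$ we use the constraint $\hat h\hat\Pi=0$. For irreducible $U,U'\subset\sym_0(\ggo)$, Schur's lemma defines a number $\epsilon(U,U')$ by
$$
\int_G\tr\big((A\,(x\cdot A'))^2\big)\,dx=\frac{\epsilon(U,U')}{\dim\ggo}|A|^2|A'|^2,\qquad A\in U,\ A'\in U'.
$$
Given $U$, we fix $\epsilon\ge0$ such that $\epsilon\ge\epsilon(U,U')$ whenever the component $\Pi_{U'}$ of $\Pi_0$ in $U'$ is nonzero, and we set
$$
s:=\kappa+(1-\kappa)\epsilon.
$$
For a unit $A\in U$, let $\sigma$, $\theta'$ and $\theta$ be the means of $|\hat\Pi A\hat\Pi|^2$, $|\hat\Pi A\hat P|^2$ and $|\hat PA\hat P|^2$. Expanding $\Pi=\kappa I+\sum\Pi_{U'}$ gives
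\begin{equation}\label{theta}
\sigma\le\kappa s,\qquad\theta'=\kappa-\sigma,\qquad\theta=1-2\kappa+\sigma.
\end{equation}
Equality $\sigma=\kappa s$ holds if $\Pi_0\in W^{\max}$ and $\epsilon=\epsilon(U,W^{\max})$.

\begin{lemma}\label{poincare}
Let $\nu\ge0$ satisfy $\nu\le\lambda_{U'}$ for every nontrivial spherical $U'$ on which the center of $G$ acts trivially. If $h$ has type $U\subset\sym_0(\ggo)$, then
$$
\|d\hat h\|^2\ge\nu\|h\|^2-b\,|\bar h|^2,\qquad b:=\nu-\frac{2(2c-\nu\kappa)}{1+s-2\kappa}.
$$
\end{lemma}

\begin{proof}
Put $A=\bar h$, $f=\hat h-A$ and $\xi=\frac12(\hat\Pi A+A\hat\Pi)-\kappa A$. Both $f$ and $\xi$ have mean zero and are invariant under the center of $G$. So the form $q=\la(\Delta-\nu)\cdot,\cdot\ra$ is nonnegative on their span. We have $\hat h\hat\Pi=0$, and $\hat h\,\Delta\hat\Pi=-2c\hat h$ by \eqref{Ctau}. Hence $q(f,\xi)=-(2c-\nu\kappa)|A|^2$.

Each $\Pi_{U'}$ contributes to $\xi$ an eigenfunction of $\Delta$ with eigenvalue $\lambda_{U'}$. Therefore
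$$
q(\xi,\xi)=\sum_{U'}(\lambda_{U'}-\nu)\frac{1+\epsilon(U,U')}{2\dim\ggo}|\Pi_{U'}|^2|A|^2\le\tfrac12(1+\epsilon)(1-\kappa)(2c-\nu\kappa)|A|^2.
$$
As $(1+\epsilon)(1-\kappa)=1+s-2\kappa$, the Cauchy--Schwarz inequality gives $q(f,f)\ge(\nu-b)|A|^2$. Finally, $q(f,f)=\|d\hat h\|^2-\nu\|h\|^2+\nu|A|^2$.
\end{proof}

\begin{theorem}\label{crit}
Let $U$ be nontrivial and consider the condition
\begin{equation}\label{star}
\lambda_U+w_U+\lambda_1>1+4c.
\end{equation}
Each of the following implies that $\fca(h)>0$ for all $h\ne0$ of type $U$.
\begin{enumerate}[{\rm (i)}]
\item $\lambda_U>1+2c$.
\item $U\not\subset\sym(\ggo)$ and \eqref{star} holds.
\item $U\subset\sym(\ggo)$, \eqref{star} holds and $\lambda_U+w_U-1>\frac{4cs}{1+s}$.
\item $U\subset\sym(\ggo)$ and, for some $\nu$ and $b$ as in Lemma \ref{poincare},
$$
m_j:=\lambda_U+w_j+\nu-1-4c>0\quad\text{for all } j,\qquad b\sum\theta_j/m_j<1.
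$$
Here $U_j$ are the eigenspaces of $\cas_K$ on $U$, with eigenvalues $w_j$, and $\theta_j\dim U$ is the sum of $|PAP|^2$ over an orthonormal basis of $U_j$. Note that $\sum\theta_j=\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use \eqref{F3}. Part (i) is immediate. In (ii), $\bar h=0$ and so $\|d\hat h\|^2\ge\lambda_1\|h\|^2$. This also proves Theorem \ref{sc-intro}. For (iii), apply Lemma \ref{poincare} with $\nu=\min\{\lambda_1,\frac{4c}{1+s}\}$, for which $b\le0$.

For (iv), decompose $h=\sum h_j$ with $\cas_Kh_j=w_jh_j$. If $A\in U$ is a unit vector, then
$$
\la\bar h_j,A\ra=\int\la h_j(x),P(x^{-1}\cdot A)_{U_j}P\ra\,dx\le\sqrt{\theta_j}\,\|h_j\|.
$$
Thus $|\bar h|^2\le(\sum\theta_j/m_j)\sum m_j\|h_j\|^2$, whereas $\fca(h)\ge\sum m_j\|h_j\|^2-b|\bar h|^2$.
\end{proof}

For classical $\ggo$, let $V$ be the defining representation. Then $W$ consists of the operators $A_SY=(SY+YS)_\ggo$, where $S$ is a traceless Hermitian matrix over $\RR$, $\CC$ or $\HH$.

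\begin{lemma}\label{eps}
We have $\epsilon(U,U')\le\dim\ggo/\sqrt{\dim U\dim U'}$. For $\sog(N)$, $\sug(N)$ and $\spg(N)$, respectively,
$$
\epsilon(W,W^{\max})=\frac{N-4}{N^2-4},\qquad\frac1{N+2},\qquad\frac1{N+1}.
$$
\end{lemma}

\begin{proof}
Let $\{A_j\}$ be an orthonormal basis of $U$. The operator $T\mapsto\sum A_jTA_j$ on $\operatorname{End}(\ggo)$ has Hilbert--Schmidt norm $\sqrt{\dim U}$. Its trace on $U'$ is $\epsilon(U,U')\dim U\dim U'/\dim\ggo$, and the inequality follows.

In the classical case, extend the inner product to all matrices as a multiple of $\Rea\tr XY^*$. The identity matrix has $|1|^2=N(N-2)$, $2N^2$ and $4N(N+1)$, respectively. Let $A'\in\sym(\ggo)$ have an orthonormal eigenbasis $Y_j$ with eigenvalues $y_j$. Summing over an orthonormal basis of matrices $S$,
\begin{align*}
\sum_S\tr\big((A_SA')^2\big)&=\sum y_jy_k|(Y_jY_k+Y_kY_j)_0|^2\\
&=4\Big|\sum y_jY_j^2\Big|^2+\tfrac12\la\cas_\tau A',A'\ra-\Big(1+\frac4{|1|^2}\Big)|A'|^2,
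\end{align*}
where the subscript $0$ denotes the traceless part. If $A'\in W^{\max}$, then $\sum y_jY_j^2=0$ by equivariance. Comparing with $A'=I$ gives
$$
\epsilon(W,W^{\max})=\frac{\frac12\lambda_\tau^{\max}-1-4/|1|^2}{4\lambda_V-1-4/|1|^2},\qquad\lambda_V=\frac{\dim\ggo}{|1|^2},
$$
which yields the stated values.
\end{proof}

\section{Standard Einstein metrics with $G$ simple}\label{simple}

We discard the spaces shown to be $G$-unstable in \cite[Theorem 1.3]{LL}. By \cite{Wlf,WZ}, the following classes remain.

\begin{itemize}
\item[(O)] $\ggo=\sog(N)$, where $V$ is the isotropy representation of one of the symmetric spaces below and $r:=\dim\kg/N$. Here $c=\frac{2r}{N-2}$ (see \cite[Sections 6, 7]{LL}).
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c||c|c|c}
&N&r&&N&r\\\hline
\text{simple group}&\ge8&1&E_6/\Sp(4)&42&6/7\\
\SO(2n)/\SO(n)^2,\ n\ge3&n^2&\frac{n-1}n&E_7/\SU(8)&70&9/10\\
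\Sp(2n)/\Sp(n)^2,\ n\ge2&4n^2&\frac{2n+1}{2n}&E_8/\Spin(16)&128&15/16\\
\SU(n)/\SO(n),\ n\ge5&\frac{(n-1)(n+2)}2&\frac n{n+2}&E_6/F_4&26&2\\
\SU(2n)/\Sp(n),\ n\ge3&(n-1)(2n+1)&\frac n{n-1}&F_4/\Spin(9)&16&9/4
\end{array}
$$}
\item[(F)] $\SO(N)/T^{N/2}$ with $N\ge8$ even. The same formula for $c$ holds, with $r=\frac12$.
\item[(U)] $\ggo=\sug(N)$, where $(\kg,V)$ is $(\sug(n),\Lambda^2\CC^n)$ with $n\ge5$, $(\sug(n),S^2\CC^n)$ with $n\ge3$, $(\sog(10),\CC^{16})$ or $(\eg_6,\CC^{27})$.
\item[(S)] $\Sp(2)/\SU(2)$, $\Sp(7)/\Sp(3)$, $\Sp(10)/\SU(6)$, $\Sp(16)/\Spin(12)$, $\Sp(28)/E_7$.
\item[(J)] $\Sp(n)/\Sp(1)\SO(n)$, $\SU(2n)/\SU(2)\SU(n)$, $\SO(4n)/\Sp(1)\Sp(n)$, with $n\ge3$. Setting $\beta=1,2,4$, respectively, and $m=\beta(n-1)+2$, one has $c=\frac{\beta n+8/n}{4m}$.
\item[(T)] $\SU(pq)/\SU(p)\SU(q)$ with $p,q\ge3$. Here $c=p^{-2}+q^{-2}$.
\item[(E)] $G$ exceptional. We have $c\le\frac14$ for the $17$ remaining Wang--Ziller spaces and for $E_6/\SU(3)$, $E_6/G_2$ and $E_7/\SU(3)$, by \cite[Tables 2--4]{LL} and \eqref{top}. We have $c=\frac13$ for the $3$-symmetric spaces $F_4/\SU(3)^2$, $E_6/\SU(3)^3$, $E_7/\SU(3)\SU(6)$, $E_8/\SU(9)$ and $E_8/\SU(3)E_6$. The others are
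$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
G/K&\frac{G_2}{\SO(3)}&\frac{F_4}{\SU(2)G_2}&\frac{E_6}{\SU(3)G_2}&\frac{E_7}{G_2\Sp(3)}&\frac{E_7}{\SU(2)F_4}&\frac{E_8}{G_2F_4}\\\hline
c&\frac{15}{56}&\frac{11}{36}&\frac7{24}&\frac5{18}&\frac{10}{27}&\frac4{15}
\end{array}
$$
\end{itemize}

In all classical classes but (F), $V$ is $K$-irreducible over $\CC$, so $W^K=0$. Equality holds in \eqref{top} for (O) and (F). It also holds for (U) and (S), because there $\Lambda^2V$, respectively $W=\Lambda^2_0V$, is $K$-irreducible, and so $W^{\md}$ is not spherical. In class (U) this gives $c=u/N$, where $u=\frac{2(n-1)}{n-2}$, $\frac{2(n+1)}{n+2}$, $3$, $3$, respectively.

\subsection{Invariant tensors}\label{inv}
Isotropy irreducible spaces have no invariant TT-tensors. By \cite{LL}, the other spaces have the $G$-stability type claimed in Theorem \ref{main}, except possibly in three cases. We show that these are $G$-stable.

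For $\SO(4n^2)/\Sp(n)\Sp(n)$, write $\kg=\kg_1\oplus\kg_2$ and $\pg=\pg_1\oplus\pg_2$. The $K$-invariant operators which are odd under the exchange of the two factors form a $\cas_\tau$-invariant plane in $W^{\md}\oplus W^{\max}$, with orthogonal basis $I_{\kg_1}-I_{\kg_2}$, $I_{\pg_1}-I_{\pg_2}$. The Rayleigh quotient of $\cas_\tau$ at the first vector is $2(1-c_\kg)=\lambda_\tau^{\max}-2c$. Since $r<\frac32$, this lies strictly between $\lambda_\tau^{\md}$ and $\lambda_\tau^{\max}$. So both eigenvalues appear, and the quotient at the second vector is $\lambda_\tau^{\md}+2c$. By \eqref{Ctau}, the eigenvalue of $\lic$ is
$$
\tfrac12\lambda_\tau^{\md}=\tfrac{2(n^2-1)}{2n^2-1}\ge\tfrac67>\tfrac{19}{28}\ge2\rho.
$$

For $E_6/\SO(3)^3$ and $E_8/\SO(9)$ we have $\lambda_\tau=1+4c$, and $\fca(H)=\la(\cas_\tau-1-4c)H,H\ra$ by \eqref{Ctau}. So it suffices to show that $W^K\cap\sym(\pg)=0$.

In the first case, $W_\CC\subset\operatorname{End}(\CC^{27})$, and $\CC^{27}$ has three inequivalent irreducible summands under both $K$ and $\SU(3)^3$. Thus any $H\in W^K$ is $\SU(3)^3$-invariant. If it vanishes on $\kg$, then it vanishes on $3\cdot\sug(3)$, and it is scalar and traceless on the complement. Hence $H=0$.

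In the second case, $W_\CC$ restricts to $\sug(9)$ with highest weights $\omega_1+\omega_8$, $\omega_2+\omega_7$, $\omega_1+\omega_2$, $\omega_1+\omega_5$ and the duals of the last two. None of them is even, so $W^K=0$ by the Cartan--Helgason theorem.

\subsection{Small Casimir eigenvalues}
In the rest of this section we exclude $\ggo=\spg(N)$ with $N\le9$. These spaces will turn out to be unstable.

\begin{proposition}\label{small}
Condition \eqref{star} holds for every nontrivial $U$ which occurs, except possibly for the nontrivial modules of least dimension on
\begin{equation}\label{four}
\SO(8)/\SU(3),\qquad\SO(10)/\SO(5),\qquad F_4/\SU(3)^2,\qquad F_4/\SU(2)G_2.
\end{equation}
\end{proposition}

\begin{proof}
If $K$ is a maximal torus, then it contains the center, so $\lambda_U+\lambda_1\ge2>1+4c$. Otherwise $K$ is semisimple and $\ggo$ is not spherical.

\emph{Case $\sog(N)$.} The modules $V$, $\ggo$ and $W$ are not spherical. Neither are the spin modules. Indeed, $V$ is the isotropy representation of a symmetric space, and its curvature tensor is an element of $S^2\kg$ which acts on spinors as a nonzero scalar. We have $\lambda_V=\frac{N-1}{2(N-2)}$, and the spin modules have eigenvalue $\frac N8\lambda_V$. Any other nonzero highest weight is, coordinatewise in absolute value, at least $(1,1,1)$, $(2,1)$, $(3)$ or $(\frac32,\frac12,\dots,\frac12)$. Its eigenvalue is therefore at least $\mu:=\frac{3(N-3)}{2(N-2)}$. So $\lambda_1\ge\mu$ and $\lambda_U\ge\lambda_V$.

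In class (O) this gives \eqref{star} if $8r<N-3$. Four pairs $(N,r)$ are left.
\begin{itemize}
\item $(8,1)$: we need $\lambda_U+w_U>\frac{13}{12}$. As $w_\ggo=\frac16$, only the $8$-dimensional modules fail.
\item $(10,1)$: we need $\lambda_U+w_U>\frac{11}{16}$. Spinors have $\lambda_U=\frac{45}{64}$, so only $V$ fails.
\item $(14,\frac32)$: we need $\lambda_U+w_U>\frac58$, and even $\lambda_V+w_V=\frac{13}{24}+\frac18$ is larger.
\item $(16,\frac94)$: here $-1\in K$ acts on $V$, so $V$ does not occur. Thus $\lambda_U\ge1$, and $\mu\geq\frac{39}{28}>4c$.
\end{itemize}
The last argument also covers $\SO(4n)/\Sp(1)\Sp(n)$ for $n\ge4$, where $c\le\frac9{28}$. For $n=3$, $K$ contains the center of $\Spin(12)$, so $\lambda_U\ge1$ and $\lambda_1\ge\lambda_\tau^{\md}=\frac85>4c$. Here we used the following consequence of the dominance order: for $\sug(N)$, and for $\sog(N)$ with $N$ even,
\begin{equation}\label{mid}
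\lambda_{U'}\ge\lambda_\tau^{\md}\quad\text{if the center acts trivially on }U'\ne\RR,\ggo,W.
\end{equation}

\emph{Case $\sug(N)$.} The modules $\ggo$, $S^2V$, $\Lambda^jV$ with $0<j<N$, and their duals are not spherical. Indeed, $V$ is not self-dual under $K$. In class (U), $\cas_K$ is scalar on $V$ and on $\Lambda^2V$, hence on each $\Lambda^jV$. For $V=\CC^p\otimes\CC^q$ one uses the Cauchy decomposition of $\Lambda^jV$.

Now $\lambda_{\Lambda^jV}=\frac{j(N-j)(N+1)}{2N^2}$, and the Casimir eigenvalue is superadditive in the highest weight. So all other nontrivial modules have eigenvalue greater than $\mu:=\frac{(N+1)(3N-5)}{2N^2}$. Since $K$ contains nontrivial scalars, $V$ does not occur and $\lambda_U\ge\lambda_{\Lambda^2V}$. For $N\ge9$ we get $\lambda_U+\lambda_1>\frac{20}9$, while $c\le\frac{29}{100}$. Three spaces are left.
\begin{itemize}
\item $\SU(8)/\SU(2)\SU(4)$: $K\supset\ZZ_4$, so $\lambda_U\ge1$, and $\mu>\frac54=4c$.
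\item $\SU(6)/\SU(3)$: $K\supset\ZZ_3$, so $\lambda_U+\mu\ge\frac78+\frac{91}{72}>\frac{31}{15}=1+4c$.
\item $\SU(6)/\SU(2)\SU(3)$: $K\supset\ZZ_6$, so $\lambda_U\ge1$, and $\lambda_1\ge\frac53>4c$ by \eqref{mid}.
\end{itemize}

\emph{Case $\spg(N)$, $N\ge10$.} Here $-1\in K$ and $c\le\frac14$. Thus $\lambda_U\ge\frac N{N+1}$ and $\lambda_1\ge\lambda_{\Lambda^4_0V}=\frac{2(N-1)}{N+1}$, and the sum exceeds $2$.

\emph{Exceptional case.} For $G_2/\SO(3)$, the modules of dimensions $7$, $14$ and $27$ are not spherical, so $\lambda_U+\lambda_1\ge\frac12+\frac74>1+4c$. The smallest positive Casimir eigenvalues of the other groups are
$$
F_4:\ \tfrac23,\,1,\,\tfrac43;\qquad E_6:\ \tfrac{13}{18},\,1,\,\tfrac{25}{18};\qquad E_7:\ \tfrac{19}{24},\,1,\,\tfrac{35}{24};\qquad E_8:\ 1,\,\tfrac85.
$$
By \cite[Section 1]{LT}, $\lambda_1\ge1$ on all our spaces. As $\ggo$ is not spherical, $\lambda_1$ is at least the last number listed. This gives \eqref{star} for $F_4$ when $\dim U\ne26$, using $w_\ggo>0$. It also gives \eqref{star} for $E_6$, $E_7$ and $E_8$, except when $K$ is $\SU(3)^3$, $\SU(3)G_2$, $\SU(3)\SU(6)$ or $\SU(2)F_4$. These four groups contain the center of $G$, so $\lambda_U\ge1$ and $\lambda_1\ge\lambda_\tau>4c$.
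\end{proof}

\subsection{Submodules of $\sym_0(\ggo)$}

\begin{proposition}\label{symg}
The form $\fca$ is positive on nonzero tensors of type $U\subset\sym_0(\ggo)$, except possibly for $U=W$ in classes {\rm(S)}, {\rm(J)} and {\rm(T)}.
\end{proposition}

\begin{proof}
The labels (i)--(iv) refer to Theorem \ref{crit}. Condition \eqref{star} holds by Proposition \ref{small}.

\emph{The modules $W^{\max}$ and $W^{\md}$.} Part (i) always applies to $W^{\max}$. For the two spaces with $\ggo=\sog(8)$, a triality automorphism preserves $\kg$, so $W^{\md}$ reduces to $W$. Otherwise (i) applies to $W^{\md}$, except on
$$
\SO(10)/\SO(5),\qquad\SU(6)/\SU(2)\SU(3),\qquad\SO(12)/\Sp(1)\Sp(3).
$$
There Lemma \ref{eps} allows $(\kappa,\epsilon)=(\frac29,\frac{45}{210})$, $(\frac{11}{35},\frac{35}{189})$, $(\frac4{11},\frac{66}{495})$, so $s<\frac12$. Since $\lambda_\tau^{\md}-1>\frac43c$ in each case, (iii) applies. From now on $U=W$.

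\emph{Class {\rm(E)}, $G\ne G_2$.} Take $\epsilon=\dim\ggo/\dim W<\frac16$. Either $\kappa\le\frac25$, or $M=E_7/\SU(2)F_4$, where $\kappa<\frac37$ and $\epsilon<\frac18$. So $s<\frac12$. Since $\lambda_\tau-1\ge\frac43c$, part (iii) applies.

\emph{The space $G_2/\SO(3)$.} Here $\Pi_0\in W^{\max}$, $\cas_K=\frac{j(j+1)}{112}$ on the module of dimension $2j+1$, and $W=\mathbf5+\mathbf9+\mathbf{13}$. On $\sym_0(\kg)$ the Rayleigh quotient of $\cas_\tau$ is $\frac3{56}+2(1-c_\kg)=\frac{113}{56}$. So the $W$-component of a unit vector of $\sym_0(\kg)$ has squared norm $\frac{81}{224}$. Hence $\sigma=\frac5{27}\cdot\frac{81}{224}$, which gives $s=\frac5{16}$ and $\theta=\frac{143}{224}$. For $\nu=\frac74$ we get $b=\frac{61}{44}$ and $m_j\ge\frac{151}{168}>\frac{793}{896}=b\theta$, so (iv) applies.

\emph{Classes {\rm(O)} and {\rm(F)}.} Lemma \ref{eps} gives $s=\frac{2rN+N-4}{N^2-4}$, and $\lambda_\tau-1\ge\frac{4cs}{1+s}$ is equivalent to $(4r-1)s\le1$. This holds if $r\le1$ and $N\ge8$, and if $r\le\frac43$ and $N\ge15$. It is strict in class (F), and $w_W>0$ in class (O). So (iii) applies unless $(N,r)$ is $(14,\frac32)$, $(26,2)$ or $(16,\frac94)$.

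In the first two cases $W$ is the sum of $V$ and its Cartan square, so $w_W=w_V=c/2$. Then (iii) reads $\frac7{24}>\frac{13}{61}$ and $\frac16>\frac2{19}$, respectively.

For $\SO(16)/\Spin(9)$ we have $W=\mathbf9+\mathbf{126}$, with $w_j=\frac17,\frac5{14}$. Moreover $s=\frac13$, $\theta=\frac12$ and $\theta_1\le\frac9{135}$. By \eqref{mid} we may take $\nu=\frac{12}7$. Then $b=\frac{15}{11}$, $m_j=\frac57,\frac{13}{14}$ and $b\sum\theta_j/m_j\le\frac{42}{55}$, so (iv) applies.

\emph{Class {\rm(U)}.} Here $W\simeq\kg\oplus\pg$, with $w_j=\frac{u-1}N,\frac uN$, and $\kappa=\frac u{N+1}$, $s=\frac{u+1}{N+2}$. The inequality in (iii) reads $(u-1)N>3u^2+2u+3$. It holds for $N\ge21$, since then $\frac74\le u\le3$.

For the other six spaces we use (iv) with $\nu=\lambda_\tau^{\md}$. The form $\la A_{\mathrm iY}Y',Y''\ra$ on $\ggo$ is totally symmetric, so $\theta_1\le\theta'=\kappa(1-s)$. As $m_1<m_2$, it follows that $b\sum\theta_j/m_j$ is at most
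$$
\Theta=\frac2{N+1}\left(\frac{(N-1)(N+1-u)}{N+2}-\frac{4u}{N+3}\right)\left(\frac u{2N-3-3u}+\frac{N+2-2u}{2N-2-3u}\right).
$$
Its values, rounded up, are all less than $1$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
(N,u)&(6,\frac85)&(10,\frac53)&(10,\frac83)&(15,\frac{12}7)&(15,\frac52)&(16,3)\\\hline
\Theta&0.993&0.951&0.951&0.957&0.943&0.937
\end{array}
$$
The first one is exactly $\frac{137}{180}\cdot\frac{356}{273}$.
\end{proof}

\section{Tensor product cases}\label{tensor}

We now treat the type $W$ in classes (J) and (T). Let $\FF=\RR,\CC,\HH$ have real dimension $\beta$. Let $J_0$ be the space of traceless Hermitian $n\times n$ matrices over $\FF$, with inner product $\Rea\tr ab$, and put $D_ab:=(ab+ba)_0$. Sums over $a$ run over an orthonormal basis.

\begin{lemma}\label{jordan}
\begin{enumerate}[{\rm (i)}]
\item For $S\in J_0$ we have $\sum[a,[a,S]]=\beta nS$. Moreover,
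$$
\textstyle\sum D_a^2=e:=\beta(n-2)+4-\frac8n,\qquad\sum[D_a,[D_a,D_S]]=\big(\beta n+\frac8n\big)D_S.
$$
\item Let $\la T_ab,b'\ra$ be a symmetric or alternating trilinear form on a Euclidean space, with $\sum T_a^2=\gamma I$. If a skew-symmetric operator $\delta$ annihilates the form, then $\sum T_a\delta T_a=\frac\gamma2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two formulas follow by evaluating the corresponding quadratic forms on a diagonal matrix. For the third, write $(a\wedge S)y=\la S,y\ra a-\la a,y\ra S$. Then $[D_a,D_S]=\ad[a,S]-\frac4n\,a\wedge S$. Now use $[D_a,\ad[a,S]]=D_{[a,[a,S]]}$ and $\sum[D_a,a\wedge S]=-2D_S$, where the latter holds because $\sum D_aa=0$.

In (ii), $\delta T_a=T_a\delta+T_{\delta a}$. The symmetry of the form gives $\sum T_aT_{\delta a}=-\sum T_a\delta T_a$, and the claim follows.
\end{proof}

\subsection{Class (J)}\label{J}
We realize $\ggo$ in $\HH\otimes_\RR M_n(\FF)$, with $|v\otimes a|^2=4m|v|^2\Rea\tr aa^*$. Then $\kg=\Ima\HH\oplus\lgo$, where $\lgo=\sog(n),\sug(n),\spg(n)$, and $\pg=\Ima\HH\otimes J_0$. If $R_v$ denotes the cross product with $v$, then
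$$
\aca_{v\otimes a}=R_v\otimes D_a,\qquad1-2c=\tfrac e{2m},\qquad\lambda_\tau=\tfrac{\beta n}m.
$$
The $K$-module $W$ is the sum of $W_1=J_0$ and $W_2=\Ima\HH\otimes\lgo$. For $\beta=2$ there is a further summand $\Ima\HH$, which does not appear in $\sym(\pg)$. The map $S\mapsto PA_SP$ sends $S\in W_1$ to $I\otimes D_S$, and $v\otimes\delta\in W_2$ to $R_v\otimes\ad\delta$. On these images, Lemma \ref{jordan} gives
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\cas_K&2\lic&\rca\\\hline
W_1&\frac{\beta n}{4m}&2c&\frac{\beta-2}m\\
W_2&c+\frac{\beta-2}{2m}&\frac32(1-2c)&\frac{2(\beta-2)}m+\frac e{4m}
\end{array}
$$

For $A\in W$ we split $h_A=h_1+h_2$ accordingly. Both parts are traceless since $W^K=0$. Their divergences are vector fields of type $W$. These vanish if $\beta\ne2$, as $\Hom_K(W,\pg)=0$. If $\beta=2$ they are Killing fields, and they vanish too because a divergence is orthogonal to Killing fields. So $h_1$ and $h_2$ are TT-tensors.

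Splitting the anticommutators of basis vectors of $\pg$ into their components in $W_1$ and $W_2$ shows that
$$
\|h_1\|^2:\|h_2\|^2=3\textstyle\sum|D_ab|^2:6\sum|[a,b]|^2=e:2\beta n.
$$
We normalize $\|h_1\|^2=me$. Since $\pg\cdot W_1\perp W_1$, \eqref{F1} gives $\fca(h_1)=(2\lambda_\tau-1)\|h_1\|^2$. Comparing with \eqref{F2}, we get $\frac23\|\mathfrak S\nabla h_1\|^2=\beta ne$. As $\mathfrak S\nabla h_2=-\mathfrak S\nabla h_1$, we conclude that
$$
\fca(y_1h_1+y_2h_2)=(\beta-2)e\,y_1^2+\beta n\big(4(\beta-2)+\tfrac e2\big)y_2^2+\beta ne\,(y_1-y_2)^2.
$$
This is positive definite for $\beta=2,4$. For $\beta=1$, the coefficient of $y_1^2$ is positive and the determinant is
$$
\tfrac e2\,(n^3-9n^2-6n+24).
$$
So the form is indefinite for $3\le n\le9$, and these spaces are unstable. It is positive definite for $n\ge10$.

In the positive definite cases, $J_0$ appears once in $S^2J_0$ and $\lgo$ appears once in $\Lambda^2J_0$. Hence every tensor of type $W$ has the form $y_1h_1+y_2h_2$.

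\subsection{Class (T)}\label{T}
Let $N=pq$. We identify $\pg$ with the tensor product of the spaces $J_0$ of sizes $p$ and $q$, for $\beta=2$, and put $F_a=\mathrm i\ad a$. Then $|a\otimes b|^2=2N$ for unit $a,b$, and $\aca_{a\otimes b}=\frac12(F_a\otimes D_b+D_a\otimes F_b)$. We evaluate $\rca$ on the three $K$-types in $W\simeq\sug(p)\oplus\sug(q)\oplus\pg$.

The only copy of $\sug(q)$ in $\sym(\pg)$ consists of the operators $I\otimes D_S$. There $\cas_K=p^{-2}$ and, by Lemma \ref{jordan},
$$
2\lic=\tfrac1{8N}\big(2p(2q+\tfrac8q)+(2p-\tfrac8p)2q\big)=1+\tfrac2{q^2}-\tfrac2{p^2}.
$$
So $\rca=0$ on this copy, and likewise for $\sug(p)$.

For $S=a\otimes b$ we have $PA_SP=\frac12(D_a\otimes D_b-F_a\otimes F_b)$. With $z=p^2+q^2$, this gives $|PA_SP|^2=\big(1-\frac{2z-12}{N^2-4}\big)|A_S|^2$. Thus, if $H\in\sym(\pg)$ is a unit vector of $K$-type $\pg$, its component orthogonal to $W$ has squared norm at least $\frac{2z-12}{N^2-4}$. By \eqref{Ctau},
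$$
\la\rca H,H\ra=\la\cas_\tau H,H\ra-1-c\ge\frac{N-2}N\cdot\frac{2z-12}{N^2-4}-\frac z{N^2}=\frac{(N-2)z-12N}{N^2(N+2)}.
$$
This is positive because $z\ge2N$ and $N\ge9$.

By \eqref{F2}, a TT-tensor $h\neq0$ of type $W$ has $\fca(h)>0$ unless $\varphi$ is supported on $\kg\subset W$. In that case $[\pg,\kg]\perp\kg$, and \eqref{F1} gives $\fca(h)\ge(1-2c)\|h\|^2>0$.

\section{Four small cases}\label{foursec}

\begin{proposition}\label{fourprop}
On the spaces \eqref{four}, $\fca$ is positive on nonzero tensors whose type $U$ is a nontrivial module of least dimension.
\end{proposition}

\begin{proof}
Put $\eta(x)=\Ad(x)h(x)$ and let $\{Y_j\}=\{Z_l\}\cup\{X_i\}$. Differentiating, we get
$$
\textstyle\sum\|Y_j\eta\|^2=\sum\|X_ih\|^2+\sum\la X_ih,[\aca_i,h]\ra+\|h\|^2.
$$
So, by \eqref{LL1},
$$
\fca(h)=2\textstyle\sum\|Y_j\eta\|^2+\la(2\cas_K+2\lic-3-2c)h,h\ra.
$$
For $Y\in\ggo$, the map $x\mapsto\eta(x)^tY\in\pg$ is a vector field on $M$ whose $G$-types lie in $\ggo\otimes U$. The type $U$ is absent, since $\Hom_K(U,\pg)=0$. For $\sog(N)$ the other two summands have eigenvalue at least $\mu=\frac{3(N-3)}{2(N-2)}$. For $\fg_4$ we have $\ggo\otimes U=\mathbf{26}+\mathbf{273}+\mathbf{1053}$, and the bound is $\mu=\frac43$. Thus $\sum\|Y_j\eta\|^2\ge\mu\|h\|^2$, and it suffices to prove that
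\begin{equation}\label{need}
2\cas_K+2\lic>3+2c-2\mu\qquad\text{on }\varphi(U).
\end{equation}

\emph{$\SO(10)/\SO(5)$.} The right side is $\frac78$ and $\cas_K=\frac18$. By \eqref{Ctau}, the left side is at least $\cas_K+\lambda_\tau-2c=\frac78$, with equality only on $W\cap\sym(\pg)$. If $A_S$ vanishes on $\kg$, then $S$ anticommutes with $\kg$. So it also commutes with $[\kg,\kg]=\kg$, and $S=0$.

\emph{$\SO(8)/\SU(3)$ and $F_4/\SU(3)^2$.} These spaces are $3$-symmetric, so $\pg$ has an invariant complex structure $J$ anticommuting with every $\aca_X$. In the first case $\pg^{1,0}=\mathbf{10}$ and $U=\mathbf8$. In the second, $\pg^{1,0}=(\mathbf3,\bar{\mathbf6})$ and $U_\CC=(\mathbf1,\mathbf8)+(\mathbf3,\mathbf3)+(\bar{\mathbf3},\bar{\mathbf3})$. Only the summand $\mathbf8$ appears in $\sym(\pg)$, and it does so once, as operators $J\ad Z|_\pg$. There $\cas_K=\frac16$, and $2\lic=3(1-2c)=1$ by Lemma \ref{jordan}(ii). So the left side of \eqref{need} is $\frac43$, while the right side is $\frac76$ or $1$.

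\emph{$F_4/\SU(2)G_2$.} The right side is $\frac{17}{18}$. We have $U=(\mathbf3,\mathbf7)+(\mathbf5,\mathbf1)$, with $\cas_K=\frac14,\frac1{12}$. On the first type the left side is at least $\frac14+\lambda_\tau-2c=\frac{13}{12}$. For the second, write $\pg=J_0\otimes\RR^7$ with $\beta=1$ and $n=3$. By uniqueness of the invariant $3$-form, $\aca_{a\otimes v}$ is a constant multiple of $D_a\otimes R_v$, where $R_v$ is the cross product of $\RR^7$. The only copy of $(\mathbf5,\mathbf1)$ consists of the operators $D_S\otimes I$. There Lemma \ref{jordan}(i) gives $2\lic=\frac{17}7(1-2c)=\frac{17}{18}$, and \eqref{need} follows.
\end{proof}

\section{Case $\Sp(N)/K$ with $K$ simple}\label{sp}

\subsection{The second variation}\label{S2}
In class (S), $W$ is $K$-irreducible. So $\cas_K=w:=\kappa\lambda_\tau$ on $W$, and
$$
|H|^2=\theta|A|^2,\qquad|B|^2=\theta'|A|^2\qquad\text{for all }A\in W.
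$$
Here $\sigma=\kappa s$ and $s=\frac{N\kappa+1}{N+1}$, by Lemma \ref{eps}. The highest weight of $\pg$ is a multiple of a cominuscule fundamental weight; it is $6\omega_1$, $2\omega_3$, $2\omega_3$, $2\omega_6$, $2\omega_7$, respectively. Hence $\pg\otimes\pg$ is multiplicity-free \cite{St}, and the tensors of type $W$ are exactly the $h_A$ with $A\in W$. They are TT-tensors, since $W^K=0$ and $\Hom_K(W,\pg)=0$.

The latter also gives $\sum[Z_l,B_l]=0$. By the Jacobi identity,
$$
\sum\la[Z_l,B_m],[Z_m,B_l]\ra=-\sum\la[Z_l,B_m],B^t[Z_l,Z_m]\ra=-\tfrac12(c+c_\kg-w)|B|^2.
$$
The last step follows by expanding $w|B|^2=\sum|[Z_l,B_m]-B^t[Z_l,Z_m]|^2$. So \eqref{E2} gives $\sum|E_{X_i}|^2=(2-3c_\kg-c+w)|B|^2$. By \eqref{E1}, $Xh_A+[\aca_X,h_A]=E_X$ at the identity, and \eqref{F3} yields
$$
\frac{\fca(h_A)}{\|h_A\|^2}=\lambda_\tau+w-1-2c+(2-3c_\kg-c+w)\frac{\theta'}\theta,\qquad c_\kg=c-\frac1{N+1}.
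$$
The values are listed in Table \ref{Stable}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{c|c|c|c|c|c}
G/K&\kappa&c&w&\theta'/\theta&\fca(h_A)/\|h_A\|^2\\\hline\hline
\Sp(2)/\SU(2)&\frac3{10}&\frac25&\frac15&\frac14&-\frac8{15}\\\hline
\Sp(7)/\Sp(3)&\frac15&\frac9{40}&\frac7{40}&\frac7{33}&-\frac1{20}\\\hline
\Sp(10)/\SU(6)&\frac16&\frac2{11}&\frac5{33}&\frac5{28}&0\\\hline
\Sp(16)/\Spin(12)&\frac18&\frac9{68}&\frac2{17}&\frac2{15}&\frac1{34}\\\hline
\Sp(28)/E_7&\frac1{12}&\frac5{58}&\frac7{87}&\frac7{80}&\frac1{29}\\\hline\hline
\end{array}
$$
\caption{The first row recovers the instability of the Berger space \cite{SWW}.}\label{Stable}
\end{table}

\subsection{The third variation on $\Sp(10)/\SU(6)$}

\begin{proposition}\label{cubic}
The standard metric on $\Sp(10)/\SU(6)$ is not a local maximum of $\Sc|_{\cca_1}$.
\end{proposition}

\begin{proof}
Let $h=h_A$ with $A\in W$. Along a curve in $\cca_1$ tangent to $h$, the first two derivatives of $\Sc$ vanish. The third is a nonzero constant times Koiso's integral (\cite[Lemma 4.3]{K2}, \cite[Section 3]{KS})
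$$
\Psi=\int_M2\rho\tr h^3+3h^{ij}h^{kl}\nabla_i\nabla_jh_{kl}-6h^{ik}h^{jl}\nabla_i\nabla_jh_{kl}.
$$
Integrating by parts and using $\mathfrak S\nabla h=0$, we get
$$
\Psi=2\rho\int\tr h^3-6\mathcal I,\qquad\mathcal I:=\int h^{ij}\la\nabla_ih,\nabla_jh\ra.
$$
We show that $\Psi$ is a nonzero multiple of $T:=\tr A^3$. Such reductions to an invariant cubic have been used for symmetric spaces, e.g.\ in \cite{HSS}. Let $\EE$ denote the mean as $A$ runs over its $G$-orbit. We have
$$
2\rho=\tfrac{15}{22},\qquad\sigma=\tfrac4{99},\qquad\theta'=\tfrac{25}{198},\qquad\theta=\tfrac{70}{99}.
$$
By Schur's lemma, the means of $\hat\Pi A\hat\Pi$, $\hat\Pi A\hat P+\hat PA\hat\Pi$ and $\hat PA\hat P$ are $\sigma A$, $2\theta'A$ and $\theta A$.

\emph{Step 1: invariant cubics.} Put $\Gamma=\sum A^{jk}\la[\ad Y_j,A],[\ad Y_k,A]\ra$, where $\{Y_j\}$ is an orthonormal basis of $\ggo$. If $A=A_S$ with $S=\operatorname{diag}(s_i)$, then $A$ has eigenvalues $s_i+s_j$ for $i<j$ and $2s_i$, with multiplicities $4$ and $3$. Hence $T=48\sum s_i^3$ and
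$$
\Gamma=4\textstyle\sum_{i<j}(s_i+s_j)(s_i-s_j)^2=\frac56T.
$$

The entries of $A_\kg$ are $\la S,S_{lm}\ra$, where $S_{lm}=-Z_lZ_m-Z_mZ_l-2\varepsilon\delta_{lm}$ and $\varepsilon=|1|^{-2}=\frac1{440}$. Up to scale, $\Rea\tr S^3$ is the only invariant cubic on $W$. So $\EE\tr A_\kg^3$ is proportional to $\Rea\tr\sum S_{lm}S_{mn}S_{nl}$, with a factor that does not depend on the subalgebra $\kg$.

Put $v=\varepsilon\dim\kg$ and $y=c_\kg/2$. We have the standard identities
$$
\textstyle\sum Z_l^2=-v,\qquad\sum_lZ_lZ_mZ_l=(y-v)Z_m,\qquad\sum(Z_lZ_mZ_n)^2=-v(v-y)(v-2y).
$$
They give
$$
\textstyle\sum S_{lm}S_{mn}S_{nl}=v\big(8v^2-12vy+5y^2-12\varepsilon(2v-y)+16\varepsilon^2\big).
$$
We evaluate this at $(v,y)=(35\varepsilon,20\varepsilon)$ for $\kg$, and at $(210\varepsilon,220\varepsilon)$ for $\ggo$ itself. The quotient gives $\EE\tr A_\kg^3=T/81$. Expanding $P=I-\Pi$,
$$
\EE\tr BHB^t=(\kappa-2\sigma+\tfrac1{81})T=\tfrac{175}{1782}T,\qquad\EE\tr H^3=(1-3\kappa+3\sigma-\tfrac1{81})T=\tfrac{1085}{1782}T.
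$$

\emph{Step 2: two constants.} Write $E_i=E_{X_i}$, $D_i=P[\ad X_i,A]P$ and $z_l=\ad Z_l|_\pg$. By \eqref{E1}, $[\aca_i,H]=D_i+E_i$ and $\nabla_ih=\frac12(E_i-D_i)$. The $\SU(6)$-modules $\pg$ and $W$ correspond to the partitions $(2,2,2)$ and $(2,2,1,1)$. By the Littlewood--Richardson rule, $\pg$ appears once in $W\otimes W$ and $W$ appears once in $\kg\otimes\pg$. So there are constants $\eta,\zeta$ such that
$$
\la E_X,PA'P\ra=\eta\theta\la[\ad X,A],A'\ra,\qquad\la\aca_XH,z_l\ra=\zeta\la X,B_l\ra
$$
for all $X\in\pg$ and $A,A'\in W$.

Since $\fca(h)=0$, \eqref{F2} gives $\sum|D_i+E_i|^2=(1+2c-4w)|H|^2=\frac{25}{33}|H|^2$. Also $\sum|D_i|^2=(\lambda_\tau-w)|H|^2=\frac{25}{33}|H|^2$ and $\sum|E_i|^2=\frac{10}{33}|H|^2$. Hence $\eta=-\frac15$.

For any $R\in\sym(\pg)$, the definition of $E_X$ and the invariance of the inner product give
\begin{equation}\label{R}
\sum R^{ij}\la D_i+E_i,E_j\ra=2\sum\la\aca_{B_l}R,Hz_l\ra-2\sum\la\aca_{HB_l}R,z_l\ra.
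\end{equation}
For $R=I$ the last sum vanishes, as $\pg\perp\kg$ for the Killing form. We get $\frac5{33}|H|^2=2\zeta|B|^2$, so $\zeta=\frac{14}{33}$.

\emph{Step 3: conclusion.} Take $R=H$ in \eqref{R} and use
$$
2\la\aca_{B_l}H,Hz_l\ra=2\la\aca_{B_l}H,z_lH\ra-\la[\aca_{B_l},H],[z_l,H]\ra.
$$
The symmetric part of $-\sum z_l\aca_{B_l}$ is a multiple of $H$, because $W$ appears once in $\sym(\pg)$. Pairing with $H$ shows that the factor is $\zeta\theta'/\theta$. Therefore
$$
\EE\sum H^{ij}\la D_i+E_i,E_j\ra=2\zeta\Big(\frac{\theta'}\theta\EE\tr H^3-\EE\tr BHB^t\Big)-(1+\eta)\theta\theta'\Gamma=\frac{525-3500}{58806}\,T.
$$
Moreover, $\EE\sum H^{ij}\la D_i,D_j\ra=\theta^2\Gamma$ and $\EE\sum H^{ij}\la D_i,E_j\ra=\eta\theta^2\Gamma$. It follows that
$$
4\mathcal I=(1-3\eta)\theta^2\Gamma-\tfrac{2975}{58806}T=\tfrac{4025}{6534}T,\qquad\Psi=-\tfrac{3325}{6534}\tr A^3.
$$
This is not identically zero on $W$.
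\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (i) was proved in \S\ref{nonsimple}. For simple $G$, the spaces not listed in \S\ref{simple} are unstable by \cite{LL}. The listed spaces with $\ggo=\spg(N)$, $N\le9$, are unstable by \S\ref{J} and \S\ref{S2}.

On the other listed spaces, $\fca$ is positive on the nonzero TT-tensors of every nontrivial type, with one exception. For $U\not\subset\sym(\ggo)$ this follows from Theorem \ref{crit}(ii) and Propositions \ref{small} and \ref{fourprop}. For $U\subset\sym(\ggo)$ it follows from Proposition \ref{symg}, \S\ref{tensor} and \S\ref{S2}. The exception is the $189$-dimensional null space $\{h_A:A\in W\}$ on $\Sp(10)/\SU(6)$. Together with \S\ref{inv}, this proves (ii) and (iii).

It remains to see that no neutrally stable case is a local maximum. For $\Sp(10)/\SU(6)$ this is Proposition \ref{cubic}. On $\SO(2n)/T^n$ and $E_6/\SU(2)\SO(6)$, the standard metric fails to be a local maximum already among $G$-invariant metrics, by \cite{LW} and \cite[Section 6]{LL}, respectively. \qed

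\end{document}
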